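# A short proof of Bryant's classification of harmonic morphisms with one-dimensional fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryant proved that a submersive harmonic morphism with one-dimensional fibres, from a space of constant curvature and dimension at least four, is either of Killing type or of umbilic type. We give a short self-contained proof. It uses only two components of the curvature tensor, each computed in a few lines. It needs no exterior differential systems, Ricci formulas, curvature of the target or real analyticity, and so it works under a weaker hypothesis.

## 1. The theorem and its history

A *harmonic morphism* $\phi:(M,g)\to(N,h)$ is a map that pulls local harmonic functions back to harmonic functions. Everything is $C^\infty$. Vectors in $\ker d\phi$ are *vertical*, and vectors orthogonal to $\ker d\phi$ are *horizontal*.

Beyond textbook Riemannian geometry, we use only the standard characterization of Fuglede [Fu] and Ishihara [Is]. A submersion $\phi$ is a harmonic morphism if and only if there is a function $\lambda>0$, the *dilation*, such that

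$$\phi^*h=\lambda^2g\ \text{ on horizontal vectors},\qquad \Delta_g(v\circ\phi)=\lambda^2(\Delta_hv)\circ\phi\ \text{ for all smooth } v. \tag{1}$$

Our curvature convention is $R(E,F)=[\nabla_E,\nabla_F]-\nabla_{[E,F]}$.

**Theorem A.** *Let $\phi:(M^{n+1},g)\to(N^n,h)$ be a submersive harmonic morphism, with $M$ connected and $n\ge3$. Let $u$ be a unit vertical vector field. Suppose that $g$ has constant curvature $K$, or merely that, for some constant $K$,*

$$R(E,F)u=K\bigl(g(F,u)E-g(E,u)F\bigr)\quad\text{for all }E,F. \tag{2}$$

*Then one of the following holds on all of $M$.*

1. *The vertical field $\lambda^{n-2}u$ is a Killing field.*
2. *The fibres are geodesics, and $M$ is foliated by totally umbilic hypersurfaces orthogonal to them.*

If $M$ is simply connected, the line bundle $\ker d\phi$ is trivial, so $u$ exists. Thus Theorem A contains Bryant's main result [Br, Theorem 3], which assumes constant curvature, simple connectivity and connected fibres.

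### Earlier proofs

Bryant prolongs an exterior differential system, computes its torsion, and works through a tree of subcases using real analyticity.

Alternative proofs were given by Pantilie [P1] and by Baird and Wood [BW]. Pantilie and Wood [PW] extended the theorem to Einstein manifolds of dimension at least five. Pantilie found a third type on Einstein four-manifolds [P2], and obtained a classification for real-analytic conformally flat domains [P3].

The shortest earlier route I know is the tensorial one of these authors. I describe it as it appears in [PW] and [P3], not having had [P1] or [BW] at hand.

- Compute the curvature and Ricci tensors of Bryant's normal form ([P3, Lemma 1.5], [PW, Lemma 2.4]).
- Evaluate a curvature identity on complex isotropic vectors and differentiate it along the fibres [P3, (3.3)]. It follows that the horizontal distribution is integrable or the fibres have basic mean curvature form.
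- Settle these two cases by two propositions on Einstein manifolds [PW, Propositions 2.5 and 2.6]. The first of these compares the Ricci tensors of $M$ and $N$.
- Pass from an open set to all of $M$ by proving that the foliation is real-analytic [PW, Proposition 1.4].

### What is new

I keep two known ideas, and prove what I use of them. One is Bryant's normal form. The other is the device of differentiating curvature identities along the fibres, taken from Pantilie and Wood. In particular, the first identity in (9) below is a real form of [P3, (3.3)].

The simplifications are these.

- Evaluated on real orthonormal vectors, a single differentiated identity disposes of the whole non-integrable case.
- The integrable case reduces to the observation that two different powers of $\lambda$ satisfy the same linear equation. The curvature of $N$ never appears.
- An open-and-closed argument replaces real analyticity.

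The general curvature formulas, both Einstein propositions and the regularity theory therefore drop out. This is why (2) suffices. That condition does not force $g$ to be Einstein, conformally flat or analytic. For example, it holds with $K=0$ for the projection of the cone $dr^2+r^2h$ onto an arbitrary $(N,h)$.

Sections 2 and 3 contain the complete proof. Section 4, which is not needed for it, gives a short proof of Bryant's finiteness theorem.

## 2. The normal form and the connection

Write $h$ also for $\phi^*h$, and put

$$m=n-2,\qquad \sigma=\log\lambda,\qquad V=\lambda^mu,\qquad \theta=\lambda^{-m}u^\flat,\qquad A=\tfrac12\,d\theta .$$

Then $\theta(V)=1$ and $g=\lambda^{-2}h+\lambda^{2m}\theta^2$. We use three normalizations of the vertical derivative of $\sigma$:

$$f=V\sigma,\qquad a=u\sigma=\lambda^{-m}f,\qquad b=\lambda^{-n}a .$$

The letters $X,Y,Z$ denote *basic* fields, that is, horizontal lifts of local vector fields on $N$. We write $\sigma_X=X\sigma$, and let $s$ be the horizontal field with $h(s,X)=\sigma_X$. Finally, $D_XY$ denotes the lift of the Levi-Civita derivative on $N$.

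**Lemma** (Bryant's normal form). *We have $\iota_VA=0$. The field $V$ preserves $h$, $\theta$ and $A$, and commutes with all basic fields.*

*Proof.* Let $\nu$ be the pull-back of a local volume form of $N$, so that $\theta\wedge\nu=\lambda^2\,\mathrm{vol}_g$. If $X$ is the lift of $\operatorname{grad}_hv$, then $\operatorname{grad}_g(v\circ\phi)=\lambda^2X$. Hence

$$\Delta_g(v\circ\phi)\,\mathrm{vol}_g=d\,\iota_X(\theta\wedge\nu)=\mathcal L_X(\theta\wedge\nu)=\bigl(d\theta(X,V)+(\Delta_hv)\circ\phi\bigr)\,\theta\wedge\nu .$$

By (1), $d\theta(X,V)=0$. Since $v$ is arbitrary, $\iota_Vd\theta=0$, and so $\mathcal L_V\theta=0$ and $\mathcal L_VA=0$. Also $\mathcal L_Vh=0$, because $h$ is a pull-back. For any basic $X$, the bracket $[V,X]$ is vertical and $\theta([V,X])=-d\theta(V,X)=0$. ∎

Consequently

$$\mathcal L_Vg=2f\,\bigl(m\lambda^{2m}\theta^2-\lambda^{-2}h\bigr),\qquad [X,Y]=D_XY-D_YX-2A(X,Y)V. \tag{3}$$

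So $V$ is Killing if $f=0$, and the horizontal distribution is integrable if $A=0$.

The Koszul formula gives

$$\nabla_XY=D_XY-\sigma_XY-\sigma_YX+h(X,Y)\,s+\bigl(b\,h(X,Y)-A(X,Y)\bigr)V. \tag{4}$$

Indeed, the horizontal part is computed exactly as for the conformal change $h\mapsto e^{-2\sigma}h$. The vertical part comes from $2g(\nabla_XY,V)=-V\bigl(g(X,Y)\bigr)+g([X,Y],V)$.

For an arbitrary vector field $W$ it follows that

$$\begin{aligned}
\theta(\nabla_XW)&=X(\theta(W))+m\sigma_X\,\theta(W)+b\,h(X,W)-A(X,W),\\
\theta(\nabla_VW)&=V(\theta(W))+m\,W\sigma .
\end{aligned}\tag{5}$$

To see this, note that both sides obey the same Leibniz rule in $W$, so it suffices to take $W=Y$ or $W=V$. Those cases follow from (4), from $\nabla_VY=\nabla_YV$, and from $\theta(\nabla_EV)=E\log|V|=m\,E\sigma$.

## 3. Proof of Theorem A

Let $U=\{f\ne0\}=\{a\neq0\}$. If $U$ is empty, then $V$ is Killing by (3). Assume that $U$ is not empty. We show that $A=0$ on $U$, that $s=0$ on $U$, and that $U$ is dense.

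Take two $h$-orthonormal horizontal vectors at a point $x$. Extend their projections by parallel transport along the geodesics issuing from $\phi(x)$, and lift. We call the resulting basic fields $X,Y$ an *adapted pair at $x$*. They are $h$-orthonormal, and $DX=DY=0$ along the fibre through $x$.

By (2), $R(X,Y)u=0$ and $R(X,V)u$ is a multiple of $X$. Both are orthogonal to $Y$, so

$$\theta\bigl(R(X,Y)Y\bigr)=0,\qquad \theta\bigl(R(X,V)Y\bigr)=0. \tag{6}$$

### Step 1: $A=0$ on $U$

Let $X,Y$ be adapted at $x$, and put $\alpha=A(X,Y)$. By (4),

$$\nabla_YY=D_YY-2\sigma_YY+s+bV,\qquad \nabla_XY=D_XY-\sigma_XY-\sigma_YX-\alpha V .$$

Insert these in (5). That formula differentiates only $\theta(W)$, so the $D$-terms contribute nothing along the fibre through $x$. There we get

$$\begin{aligned}
\theta(\nabla_X\nabla_YY)&=Xb+(m+1)b\,\sigma_X+2\alpha\,\sigma_Y-A(X,s),\\
\theta(\nabla_Y\nabla_XY)&=-Y\alpha-(m+1)\alpha\,\sigma_Y-b\,\sigma_X,\\
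\theta(\nabla_{[X,Y]}Y)&=-2m\,\alpha\,\sigma_Y .
\end{aligned}$$

Since $Xb+nb\,\sigma_X=\lambda^{-n}Xa$, the first equation of (6) reads

$$\lambda^{-n}Xa-A(X,s)+Y\alpha+3(n-1)\,\alpha\,\sigma_Y=0. \tag{7}$$

This holds along the fibre, so we may apply $V$. By the Lemma, $V$ kills $\alpha$ and $Y\alpha$, and $V\sigma_Y=Yf$. Likewise $\dot s=[V,s]$ is the horizontal field with $h(\dot s,Z)=Zf$. Thus, at $x$,

$$V(\lambda^{-n}Xa)-A(X,\dot s)=-3(n-1)\,A(X,Y)\,Yf. \tag{8}$$

The left side does not involve $Y$. Since $n\ge3$, for a given $X$ we can choose the unit vector $Y\perp X$ so that $Yf=0$ at $x$. Hence the left side vanishes, and then so does the right side for every choice of $Y$:

$$A(X,Y)\,Yf=0,\qquad V(\lambda^{-n}Xa)=A(X,\dot s). \tag{9}$$

Suppose that the open set $U'=U\cap\{A\ne0\}$ is not empty. The bracket formula in (3) shows:

> $(*)$ A function on $U'$ that is killed by all horizontal vectors is also killed by $V$.

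At a point of $U'$, the first equation of (9) gives $Yf=0$ for every horizontal $Y$ outside the kernel of $A$. Such vectors span the horizontal space. So $\dot s=0$ on $U'$, and by $(*)$, $f$ is locally constant there.

It follows that $\lambda^{-n}Xa=-mf\lambda^{2-2n}\sigma_X$ and $V\sigma_X=Xf=0$ on $U'$. The second equation of (9) becomes

$$2m(n-1)\,f^2\lambda^{2-2n}\,\sigma_X=0 .$$

So all horizontal vectors kill $\sigma$ on $U'$. Now $(*)$ gives $f=V\sigma=0$, contradicting $U'\subset U$.

### Step 2: $s=0$ on $U$

We work on $U$. Since $A=0$, equation (7) says that all horizontal vectors kill $a$. Also, (4) gives $g(\nabla_YV,Z)=-g(V,\nabla_YZ)=-f\,g(Y,Z)$, so

$$\nabla_VY=\nabla_YV=-fY+m\,\sigma_YV. \tag{10}$$

Let $X,Y$ be adapted at $x\in U$. Along the fibre through $x$, (5) gives

$$\theta(\nabla_X\nabla_VY)=m\,XY\sigma+m^2\sigma_X\sigma_Y,\qquad \theta(\nabla_V\nabla_XY)=-2m\,\sigma_X\sigma_Y .$$

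As $[X,V]=0$ and $m\neq0$, the second equation of (6) reads $XY\sigma+n\,\sigma_X\sigma_Y=0$. For any exponent $k$,

$$XY(\lambda^k)=k\lambda^k\,(XY\sigma+k\,\sigma_X\sigma_Y). \tag{11}$$

So $XY(\lambda^n)=0$ along the fibre.

Apply $V$, which commutes with $X$ and $Y$. We have $V(\lambda^n)=na\,\lambda^{2n-2}$, where $a$ is nonzero and is killed by $X$ and $Y$. Therefore $XY(\lambda^{2n-2})=0$ as well.

Since $2n-2\ne n$, comparing the two exponents in (11) gives $\sigma_X\sigma_Y=0$ for every orthonormal pair at $x$. If $s$ were nonzero at $x$, a pair with $X+Y$ parallel to $s$ would violate this. So $s=0$.

### Step 3: $U$ is dense

On $U$ we now have $X\lambda=0$. So $[X,u]=0$, and (10) becomes $\nabla_uX=\nabla_Xu=-aX$. In particular $g(\nabla_uu,X)=-g(u,\nabla_uX)=0$, so $\nabla_uu=0$. By (2),

$$KX=R(X,u)u=\nabla_u(aX)=(ua-a^2)X .$$

Together with $Xa=0$, this gives the Riccati equation

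$$da=(a^2+K)\,u^\flat\quad\text{on }U .$$

*Suppose $K\neq0$.* At a boundary point of $U$ we have $a=0$ and, by continuity, $da=Ku^\flat\ne0$. Near that point the zeros of $a$ form a hypersurface, so a whole neighbourhood lies in $\overline U$. Thus $\overline U$ is open and closed, and $\overline U=M$.

*Suppose $K=0$.* On $U$ we have $d\sigma=a\,u^\flat$, so $da=a\,d\sigma$. Hence $a/\lambda$ is a nonzero constant on each component of $U$. By continuity, the closure of that component lies in $U$. The component is therefore open and closed, and $U=M$.

### Conclusion

By continuity, $A=0$ and $\nabla_uu=0$ on all of $M$. So the fibres are geodesics and the horizontal distribution is integrable. By (4), the second fundamental form of its leaves is

$$b\,h(X,Y)\,V=a\,g(X,Y)\,u ,$$

so the leaves are totally umbilic. This proves Theorem A. ∎

## 4. Complement: the finiteness theorem

Bryant's classification rests on the prolongation that he constructs for his finiteness theorem [Br, Theorem 2]. We did not need that theorem, but it too has a short proof, modelled on the classical prolongation of the conformal Killing equation.

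Call a unit vector field *admissible* if its integral curves are locally the fibres of submersive harmonic morphisms.

**Theorem B** (Bryant). *Let $(M^{n+1},g)$ be any Riemannian manifold with $n\ge3$. There is a bundle over $M$, with fibres of dimension $\binom{n+3}{2}-1$ and with a horizontal plane field, such that every admissible $u$ defines a horizontal section. The value of this section at a point determines, and is determined by, the 2-jet of $u$ there. In particular, two admissible fields on a connected open set that agree to second order at one point are equal.*

*Proof.* Section 2 did not use (2). So, by (3), we have locally

$$\nabla_iV_j=B_{ij}+S_{ij},\qquad S=fQ,\qquad Q=(n-1)\,u^\flat\otimes u^\flat-g,$$

where $B$ is skew and $u=V/|V|$. Put $\Xi=(V,B,f,df)$. Call a tensor *known* if it is given by a smooth pointwise function of $\Xi$ that depends only on $g$.

The tensors $\nabla V$, $\nabla Q$ and $\nabla S$ are known. Commuting covariant derivatives gives

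$$\nabla_kB_{ij}=\nabla_iS_{jk}-\nabla_jS_{ik}+(\text{curvature terms linear in }V).$$

So $\nabla B$, $\nabla^2V$ and $\nabla^2Q$ are known.

Apply $\nabla_l$ to the last identity and antisymmetrize in $k,l$. The left side becomes curvature terms linear in $B$. Hence, with $H=\nabla^2f$, the tensor

$$H_{li}Q_{jk}-H_{lj}Q_{ik}-H_{ki}Q_{jl}+H_{kj}Q_{il}$$

is known. The eigenvalues of $Q$ are $-1$ and $n-2$, so $Q$ is invertible. Contracting $j,k$ with $Q^{-1}$ gives $(n-1)H+tQ$, where $t=(Q^{-1})^{jk}H_{jk}$. Contracting again gives $2nt$. Thus $H$ is known, and therefore so is $\nabla\Xi$.

The field $\Xi$ has $(n+1)+\binom{n+1}2+1+(n+1)=\binom{n+3}2$ components. The equation just obtained for $\nabla\Xi$ is invariant under multiplying $\Xi$ by a positive constant. It therefore defines a horizontal plane field on the bundle of such quadruples, with $V\neq0$, modulo positive scalars.

Now $\Xi$ determines the 2-jet of $V$, and hence that of $u$. Conversely, (4) and (5) give

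$$d\log|V|=-\tfrac{n-2}{n}(\operatorname{div}u)\,u^\flat-(\nabla_uu)^\flat .$$

So the 2-jet of $u$ determines that of $V$, and hence $\Xi$, up to a positive scalar. The last assertion of the theorem follows from uniqueness for ordinary differential equations along paths. ∎

## References

[BW] P. Baird and J. C. Wood, *Harmonic Morphisms between Riemannian Manifolds*, London Math. Soc. Monographs (N.S.) 29, Oxford University Press, 2003.

[Br] R. L. Bryant, Harmonic morphisms with fibers of dimension one, *Comm. Anal. Geom.* 8 (2000), 219–265; arXiv:dg-ga/9701002.

[Fu] B. Fuglede, Harmonic morphisms between Riemannian manifolds, *Ann. Inst. Fourier* 28 (1978), no. 2, 107–144.

[Is] T. Ishihara, A mapping of Riemannian manifolds which preserves harmonic functions, *J. Math. Kyoto Univ.* 19 (1979), 215–229.

[P1] R. Pantilie, *Submersive Harmonic Maps and Morphisms*, Ph.D. thesis, University of Leeds, 2000.

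[P2] R. Pantilie, Harmonic morphisms with 1-dimensional fibres on 4-dimensional Einstein manifolds, *Comm. Anal. Geom.* 10 (2002), 779–814.

[P3] R. Pantilie, Harmonic morphisms with one-dimensional fibres on conformally-flat Riemannian manifolds, *Math. Proc. Cambridge Philos. Soc.* 145 (2008), 141–151; arXiv:math/0610361.

[PW] R. Pantilie and J. C. Wood, Harmonic morphisms with one-dimensional fibres on Einstein manifolds, *Trans. Amer. Math. Soc.* 354 (2002), 4229–4243; arXiv:math/0106101.

Statement and equation numbers for [Br], [P3] and [PW] refer to the arXiv versions.
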